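\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\Mod}{\operatorname{\mathsf{Mod}}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Lot}{\otimes^{\mathrm{L}}}
\newcommand{\rmitem}[1]{\item[\textup{(#1)}]}

\title[Tilting and Dualizing Complexes over Simple Rings]
{A Short Proof of the Yekutieli--Zhang Theorems on Tilting and
Dualizing Complexes over Simple Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Yekutieli and Zhang \cite{YZ2} discovered that over a Goldie simple ring
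derived Morita theory reduces to ordinary Morita theory. We show that
this follows from one elementary fact: a certain tensor product of
bimodules is nonzero, because it maps nontrivially to the ring of
fractions.

Throughout, a ring is an algebra over a fixed field $k$, bimodules are
central over $k$, and $\otimes$ stands for $\otimes_k$. The opposite of a
ring $A$ is $A^\circ$, and $\D(\Mod A)$ is the derived category of left
$A$-modules. As in \cite{YZ2}, ``Goldie'' and ``noetherian'' refer to both
sides unless a side is named. The other terms in the two theorems below
are recalled in Sections 1--3.

\begin{thm}\label{thm:tilt}
Let $T$ be a two-sided tilting complex over a pair of rings $(A,B)$, at
least one of which is Goldie simple.
\begin{enumerate}
\item There are an invertible $A$-$B$-bimodule $P$ and an integer $n$ with
$T\cong P[n]$. Hence $A$ and $B$ are Morita equivalent Goldie simple rings.
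\item $\opn{DPic}(A)=\mathbb{Z}\times\opn{Pic}(A)$.
\end{enumerate}
\end{thm}

By a \emph{Gorenstein} ring we mean one whose injective dimension over
itself is finite on each side.

\begin{thm}\label{thm:dual}
Let $R$ be a dualizing complex over $(A,B)$, where $A$ is left noetherian
and $B$ is right noetherian. Suppose that one of the two rings is Goldie
simple, and that at least one of the following holds.
\begin{enumerate}
\rmitem{i} The other ring is simple.
\rmitem{ii} One of $A$, $B$ is noetherian and has a dualizing complex.
\end{enumerate}
Then there are an invertible $A$-$B$-bimodule $P$ and an integer $n$ with
$R\cong P[n]$. Moreover $A$ and $B$ are Morita equivalent, simple,
noetherian and Gorenstein.
\end{thm}

These are Theorems 0.1 and 0.2 of \cite{YZ2}, except that condition (i)
there requires both rings to be Goldie.

The original proof of Theorem \ref{thm:tilt}, the only one we know of,
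starts from Rickard's results that $T$ is perfect and that
$\RHom_{B^\circ}(T,T)\cong A$. An argument with torsion and uniform modules
shows that the top cohomology of $T$ is a generator, and the vanishing of
negative Ext groups removes the other cohomologies. Morita's theorem on
generators then gives projectivity, and the criterion \cite[2.2]{Ye2} gives
invertibility.

The proof below needs none of these steps. Let $P$ and $N$ be the top
cohomologies of $T$ and of its inverse, and say $B$ is Goldie simple, with
ring of fractions $Q$. We find $B$-linear maps $f:P^p\to Q$ and
$g:N^q\to Q$, both taking the value $1$. Their product shows that
$P\otimes_B N\neq0$, and this forces $P$ and $N$ to be inverse bimodules.
Apart from the formalism of derived tensor products, the isomorphism
$T\cong P[n]$ depends only on Goldie's theorem.

The comparison of top cohomologies is Yekutieli's method for local rings
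\cite[2.3]{Ye2}, where the nonvanishing comes from Nakayama's lemma; see
\cite{RZ} for related work of Rouquier and Zimmermann. Our contribution is
the substitute for Nakayama's lemma that makes the method work for simple
rings. Other borrowed ideas are credited where they occur.

Section 1 contains the nonvanishing lemma, and Section 2 the proof of
Theorem \ref{thm:tilt}. In Section 3 the same map $f$ is used to prove
Theorem \ref{thm:dual}.

\section{Preliminaries}

Modules are left modules, so right $A$-modules are $A^\circ$-modules, and
\emph{finite} means finitely generated. We use three standard facts.

\emph{Right exactness.} Let $X$ be a complex of right $B$-modules with no
cohomology above degree $a$, and $Y$ a complex of left $B$-modules with no
cohomology above degree $b$. There is a natural isomorphism
\begin{equation}\label{eq:top}
\Hh^{a+b}(X\Lot_B Y)\cong \Hh^aX\otimes_B\Hh^bY,
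\end{equation}
which respects bimodule structures (see \cite[2.1]{Ye2}).

\emph{Goldie's theorem.} A Goldie simple ring $B$ has a two-sided ring of
fractions $Q\supset B$, which is simple artinian. As for any two-sided
ring of fractions, $Q$ is flat over $B$ on each side, and finitely many
elements of $Q$ have a common left denominator \cite[Chapter 2]{MR}.

\emph{Morita theory.} An $A$-$B$-bimodule $P$ is \emph{invertible} if
$P\otimes_BN\cong A$ and $N\otimes_AP\cong B$ as bimodules, for some
$B$-$A$-bimodule $N$. This holds if and only if $P$ is a finite projective
generator of $\Mod A$ and $B^\circ\to\opn{End}_A(P)$ is bijective. A ring
Morita equivalent to a Goldie simple ring is again Goldie simple
\cite[Section 3.5]{MR}.

The next lemma begins, like \cite[1.1]{YZ2}, with the remark that a nonzero
module over a simple ring is faithful.

\begin{lem}\label{lem:key}
Let $B$ be a Goldie simple ring with ring of fractions $Q$, and let $P$ be
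a nonzero $A$-$B$-bimodule that is finite over $A$.
\begin{enumerate}
\item For some $p$ there are $x\in P^p$ and a $B^\circ$-linear map
$f:P^p\to Q$ such that $f(x)=1$.
\item If $N$ is a nonzero $B$-$A$-bimodule that is finite over $A^\circ$,
then $P\otimes_BN\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let the entries of $x=(x_1,\dots,x_p)$ generate $P$ over $A$. If $xb=0$
then $Pb=0$, so $b=0$ because $B$ is simple. Thus $b\mapsto xb$ embeds $B$
in $P^p$. By flatness the induced map $Q\to P^p\otimes_BQ$ is injective,
and since $Q$ is semisimple it has a $Q^\circ$-linear retraction $\rho$.
Put $f(u):=\rho(u\otimes1)$.

\medskip\noindent
(2) By symmetry there are also $y\in N^q$ and a $B$-linear map
$g:N^q\to Q$ with $g(y)=1$. The map
\[
P^p\otimes_BN^q\to Q,\qquad u\otimes v\mapsto f(u)g(v),
\]
sends $x\otimes y$ to $1$. So $(P\otimes_BN)^{pq}\neq0$.
\end{proof}

\section{Two-Sided Tilting Complexes}

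The following notion goes back to Rickard \cite{Ri}. We take the definition
in the form used in \cite[2.1]{YZ2}.

\begin{dfn}
A complex $T\in\Db(\Mod(A\otimes B^\circ))$ is a \emph{two-sided tilting
complex} over $(A,B)$ if it has an \emph{inverse}, that is, a complex
$S\in\Db(\Mod(B\otimes A^\circ))$ with
\[
T\Lot_BS\cong A\qquad\text{and}\qquad S\Lot_AT\cong B
\]
in the respective derived categories of bimodules.
\end{dfn}

By associativity the functors
\[
-\Lot_AT:\D(\Mod A^\circ)\to\D(\Mod B^\circ),\qquad
S\Lot_A-:\D(\Mod A)\to\D(\Mod B)
\]
are equivalences.

The isomorphism classes of two-sided tilting complexes over $(A,A)$ form a
group under $\Lot_A$. This is the \emph{derived Picard group}
$\opn{DPic}(A)$ of \cite{Ye2}. The classes of invertible bimodules form its
subgroup $\opn{Pic}(A)$.

\begin{proof}[Proof of Theorem \textup{\ref{thm:tilt}}]
(1) Replacing $(A,B)$ by $(B^\circ,A^\circ)$ if necessary, assume $B$ is
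Goldie simple. Then $T$ and its inverse $S$ are nonzero. Shift them in
opposite directions so that the highest nonzero cohomology of $T$ is
$P:=\Hh^0T$, and let $N:=\Hh^dS$ be the highest nonzero cohomology of $S$.

Both $P$ and $N$ are finite on the $A$-side, by an argument of Lenzing
\cite{Le}. Indeed, the equivalence $-\Lot_AT$ preserves products, and
products of complexes are computed termwise. So by \eqref{eq:top} the
canonical map $A^I\otimes_AP\to P^I$ is bijective for every set $I$. Take
$I=P$, and let $\sum_{i=1}^pa_i\otimes x_i$ be the preimage of $(m)_{m\in P}$.
Then $m=\sum_ia_i(m)x_i$ for all $m\in P$. The equivalence $S\Lot_A-$ gives
the same conclusion for $N$.

By \eqref{eq:top} there are bimodule isomorphisms
\[
P\otimes_BN\cong\Hh^d(A),\qquad N\otimes_AP\cong\Hh^d(B).
\]
The first bimodule is nonzero by Lemma \ref{lem:key}(2). Hence $d=0$, and
the two isomorphisms say that $P$ is invertible. Finally, for $i<0$ the
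equivalence $S\Lot_A-$ gives
\[
\Hh^iT=\Hom_{\D(\Mod A)}(A,T[i])\cong\Hom_{\D(\Mod B)}(S,B[i])=0,
\]
since $S$ has cohomology in degrees $\leq0$ and $B[i]$ lies in degree
$-i>0$. Therefore $T\cong P$. The rings $A$ and $B$ are thus Morita
equivalent, and so $A$ is Goldie simple too.

\medskip\noindent
(2) The map $(n,P)\mapsto P[n]$ is an injective homomorphism
$\mathbb{Z}\times\opn{Pic}(A)\to\opn{DPic}(A)$. As $A$ is Goldie simple,
part (1) applied to the pair $(A,A)$ shows that it is onto.
\end{proof}

\begin{rem}
The isomorphism $T\cong P[n]$ holds, with the same proof, for any simple
ring $B$ having a homomorphism to a nonzero ring $Q$ that is injective both
as a left and as a right $B$-module. The map $f$ of Lemma \ref{lem:key} is
then obtained by extending $B\to Q$ along the embedding $B\to P^p$.
\end{rem}

\section{Dualizing Complexes}

Noncommutative dualizing complexes were introduced in \cite{Ye1}. The
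version for two rings is from \cite{YZ1}.

\begin{dfn}\label{dfn:dual}
Let $A$ be left noetherian and $B$ right noetherian. A \emph{dualizing
complex} over $(A,B)$ is a complex $R\in\Db(\Mod(A\otimes B^\circ))$ such
that:
\begin{enumerate}
\rmitem{a} over each of $A$ and $B^\circ$, its injective dimension is finite
and its cohomology modules are finite;
\rmitem{b} the canonical morphisms $A\to\RHom_{B^\circ}(R,R)$ and
$B\to\RHom_A(R,R)$ are isomorphisms in the derived categories of bimodules.
\end{enumerate}
A dualizing complex over $A$ is one over $(A,A)$.
\end{dfn}

The next lemma serves only to reduce condition (ii) of Theorem
\ref{thm:dual} to condition (i). This reduction is the one made in
\cite{YZ2}, where the reader is asked to adapt the proof of
\cite[4.5]{Ye2}. For completeness we carry out the adaptation.

\begin{lem}\label{lem:compare}
If $R$ and $R'$ are dualizing complexes over $(A,B)$ and $(A,C)$
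respectively, then $T:=\RHom_A(R',R)$ is a two-sided tilting complex over
$(C,B)$.
\end{lem}

\begin{proof}
We recall the evaluation isomorphism. Let $\Lambda$ be a right noetherian
ring and $\Gamma$ any ring. Suppose $X\in\Db(\Mod\Lambda^\circ)$ has finite
cohomology modules, $Y\in\Db(\Mod(\Gamma\otimes\Lambda^\circ))$, and
$Z\in\Db(\Mod\Gamma)$ has finite injective dimension. Then
$x\otimes\phi\mapsto(\psi\mapsto\pm\phi(\psi(x)))$ defines an isomorphism
\begin{equation}\label{eq:ev}
X\Lot_\Lambda\RHom_\Gamma(Y,Z)\cong
\RHom_\Gamma(\RHom_{\Lambda^\circ}(X,Y),Z).
\end{equation}
Indeed, the map is bijective when $X$ is a bounded above complex of finite
free modules, $Y$ is bounded, and $Z$ is a bounded complex of injectives.
If $X$ and $Z$ are complexes of bimodules, the same morphism can be
defined using bimodule resolutions, so it respects the extra actions.

Put $S:=\RHom_A(R,R')$. Both $T$ and $S$ are bounded, by condition (a).
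Resolving $R'$ by finite free $A$-modules shows that the cohomologies of
$T$ are finite over $B^\circ$. Condition (b) and \eqref{eq:ev}, for
$(\Lambda,\Gamma)=(A^\circ,B^\circ)$, give
\[
R'\cong\RHom_{B^\circ}(R,R)\Lot_AR'\cong\RHom_{B^\circ}(T,R)
\]
as complexes of $A$-$C$-bimodules. Using \eqref{eq:ev} again, for
$(\Lambda,\Gamma)=(B,A)$, we obtain
\[
T\Lot_BS\cong\RHom_A(\RHom_{B^\circ}(T,R),R')\cong\RHom_A(R',R')\cong C
\]
in $\D(\Mod(C\otimes C^\circ))$. Exchanging $R$ and $R'$ gives
$S\Lot_CT\cong B$.
\end{proof}

We shall use twice that a module $M$ over a simple ring is a generator as
soon as it has a nonzero map to the ring. This is because the images of all
such maps add up to a nonzero two-sided ideal, so that some power $M^r$
maps onto the ring.

\begin{proof}[Proof of Theorem \textup{\ref{thm:dual}}]
The statement is unchanged when $(A,B)$ is replaced by
$(B^\circ,A^\circ)$. So under (ii) we may suppose $A$ has a dualizing
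complex. Lemma \ref{lem:compare}, with $C=A$, then provides a two-sided
tilting complex over $(A,B)$, and both rings are simple by Theorem
\ref{thm:tilt}. Thus in all cases we may assume that $A$ is simple and $B$
is Goldie simple.

By (b) the complex $R$ is nonzero. Shift it so that its highest nonzero
cohomology is $P:=\Hh^0R$, and take $f:P^p\to Q$ as in Lemma
\ref{lem:key}(1). As in \cite[1.1]{YZ2} we clear denominators: $P$ is
finite over $B^\circ$, so $sf(P^p)\subset B$ for some regular $s\in B$.
Since $sf\neq0$ and $B$ is simple, there is a $B^\circ$-linear surjection
$P^r\to B$.

The composite $R^r\to P^r\to B$ in $\D(\Mod B^\circ)$ is surjective on
$\Hh^0=\Hom(B,-)$, so it has a section. In other words, $B$ is a direct
summand of $R^r$. Now apply $\RHom_{B^\circ}(-,R)$, which sends $B$ to $R$
and $R$ to $A$. We find that
\[
R\text{ is a direct summand of }A^r\text{ in }\D(\Mod A).
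\]
(This step is a derived form of Morita's argument for generators,
cf.\ \cite[17.8]{AF}.) It follows at once that $R\cong P$ and that $P$ is a
nonzero finite projective $A$-module. As $A$ is simple, $P$ is a generator
of $\Mod A$, and by (b) we have $B^\circ\cong\opn{End}_A(P)$. Hence $P$ is
invertible, and $A$ and $B$ are Morita equivalent.

By (a), the $A$-module $P$ is noetherian of finite injective dimension. The
left module $A$ inherits these properties, being a summand of a finite
power of $P$. So does the left module $B$, which corresponds to $P$ under
the equivalence $P\otimes_B-$. The same reasoning applies on the right.
Therefore $A$ and $B$ are noetherian and Gorenstein.
\end{proof}

\end{document}
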